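\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm,a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aw}{\mathcal{A}^\omega}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Mw}{\mathcal{M}^{\omega,\mathscr{M}}}
\newcommand{\Sw}{\mathcal{S}^{\omega,\mathscr{M}}}
\newcommand{\QFER}{\mathsf{QF}\mbox{-}\mathsf{ER}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\BR}{(\mathrm{BR})}
\newcommand{\retr}{\mathrm{retr}}
\newcommand{\ul}{\underline}

\begin{document}

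\title[A short proof of the proof-theoretic uniformity principle]{Logical metatheorems for positive bounded logic: a short proof of the proof-theoretic uniformity principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kohlenbach, Neri and Wei [arXiv:2607.15958] on the extraction of uniform bounds from proofs that use saturation over metric structures axiomatized in positive bounded logic. We Skolemize the theory, the instances of saturation and the formula being refuted in a single step, and extract a bound that is independent of the Skolem functions. These functions are chosen afterwards and need only be correct up to that bound. The argument requires no uniform boundedness principle, no elimination of bounded quantifiers and no formal proof that approximate satisfaction implies exact satisfaction.
\end{abstract}

\maketitle

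\section{Introduction}

The logical metatheorems of proof mining \cite{K05,GeK,K08} combine G\"odel's functional interpretation with majorizability to turn proofs about abstract metric spaces into computable bounds that do not depend on the space. The model theory of positive bounded logic \cite{HI} obtains similar uniformities, without explicit bounds, from ultraproducts and saturation. G\"unzel and Kohlenbach \cite{GuK} related the two methods for normed structures. Kohlenbach, Neri and Wei \cite{KNW} then treated arbitrary metric structures. Their main result says that bounds remain extractable when the proof uses a saturation schema $\Sat$ and its conclusion is the negation of a positive bounded formula.

The proof in \cite[Section 3]{KNW}, which is the only one we know of, adds four steps to the standard machinery:
\begin{itemize}
\item approximate satisfaction is shown to be provably equivalent to a universal formula, using retractions, choice functionals and three auxiliary notions of approximation;
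\item a metatheorem is proved for a set-theoretically false axiom $F^X$, following \cite{K06,GuK};
\item $\Sat$ is derived from $F^X$ and quantifier-free choice, through an intensional variant of saturation;
\item $\Sat$ is shown to imply the equivalence of exact and approximate satisfaction.
\end{itemize}
We replace these steps by one Skolemization argument, together with the observation that saturation up to a fixed finite precision holds in every structure.

The idea of choosing Skolem functions after a bound has been extracted is due to Kohlenbach. He used it to replace axioms with bounded existential quantifiers by their $\varepsilon$-weakenings, and so to eliminate weak K\"onig's lemma and its uniform version \cite{K92,K02}; see also \cite[Chapter 10]{K08}. Proposition \ref{prop:extract} adapts that argument to abstract types and nested quantifiers. Majorizable Skolem functions over abstract types appear in \cite{GuK}, and our handling of negated approximations is modelled on the weak negation of \cite{HI}. Contra-collection principles, which have the same logical shape as saturation, are interpreted in \cite{FO05,FO25,NOP}. What we add is that $\varepsilon$-weakening alone yields the whole theorem of \cite{KNW}.

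\subsection{Organisation of the paper and summary of the argument}

Let $\TT$ be a uniform theory in a Henson signature $L$, and let $\Theta(z,n)$ be a positive bounded formula with parameters. Informally, the theorem states that a proof
\[
\Aw[L,\TT]+\Sat\vdash\forall z\,\exists n\,\neg\Theta(z,n)
\]
yields a bar-recursive functional $\Phi$ with the following property. In every model of $\TT$, if $z^*$ majorizes $z$, then $\Theta(z,n)$ fails to be approximately satisfied for some $n\le\Phi(z^*)$. The precise statement is Theorem \ref{thm:main}. It contains both of the theorems that conclude \cite[Section 3.3]{KNW}. We do not revisit the applications to groups and to dominated convergence given in that paper.

Section \ref{sec:systems} recalls the formal systems and the one result that we import, namely the soundness of the functional interpretation in the majorizable functionals.

In Section \ref{sec:extract} we \emph{truncate} a formula at $K$ by restricting its universal number quantifiers to $\{0,\dots,K\}$. If its existential quantifiers are bounded, a refutation of the formula yields a $K$ at which the truncation already fails. Consequently, any such sentence whose truncations are all true may be assumed for free. The same result lets us use these assumptions above the extensionality rule. This point needs an argument because the deduction theorem fails for weakly extensional systems \cite{K01}.

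In Section \ref{sec:sat} we show that $\Sat$ follows from such sentences. Given a sequence of increasingly strong conditions, we assert that some element satisfies every one of them that is satisfiable at all. After truncation at $K$, it suffices to solve the last satisfiable condition of index at most $K$.

\section{Formal systems for metric structures}
\label{sec:systems}

\subsection{Positive bounded formulas in finite types}

Fix a Henson signature $L$ and a uniform $L$-theory $\TT$ (cf.\ \cite[Section 2.1]{KNW}). Each sort $s$ has a metric $d_s$ and an anchor point $a_s$, and one sort is $\RR$ with anchor $0$. Positive bounded formulas are built from inequalities $t\le q$ and $q\le t$, with $q$ rational, using $\land$, $\lor$, universal quantifiers over open balls and existential quantifiers over closed balls about the anchors. An \emph{approximation} of such a formula relaxes each inequality, shrinks the open balls and enlarges the closed ones.

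For each function symbol $f$, a modulus of boundedness $\Omega_f$ and a modulus of uniform continuity on bounded sets are fixed as closed terms. Thus $f$ takes values within distance $\Omega_f(b)$ of the anchor when its arguments are at distance less than $b$ from theirs. A \emph{model} is an $L$-structure $\mathscr{M}$ with these moduli that satisfies all approximations of the sentences in $\TT$.

As in \cite{K08}, $\Aw$ is weakly extensional Peano arithmetic in all finite types with quantifier-free choice and dependent choice. The type of functions from $\xi$ to $\tau$ is written $\tau(\xi)$, and $1:=0(0)$. The only non-logical rule is
\[
\frac{A_0\to t_1=_\xi t_2}{A_0\to t[t_1]=_\tau t[t_2]}\qquad(A_0\text{ quantifier-free}).\tag{$\QFER$}
\]
We use the coding of \cite[Chapter 4]{K08}. A code of a rational is at least its absolute value. Every $\alpha$ of type $1$ names a real number through a sequence of rationals $\widehat\alpha$, where $\widehat\alpha(0)=\alpha(0)$ and $|\widehat\alpha(j)-\alpha|\le2^{-j}$. The relations $=_\RR$ and $\le_\RR$ are universal. We write $P(r)$ for the rational coded by $r$ if that is positive, and for $1$ otherwise. In particular $P(r)\le r+1$.

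\begin{definition}[cf.\ Section 3.1 of \cite{KNW}]
The system $\Aw[L]$ extends $\Aw$ by a base type $X_s$ for each sort other than $\RR$ and by constants for the function symbols. For the real sort, $X_s$ denotes the type $1$. The new axioms are the pseudometric axioms and the statements that the moduli are correct. Equality at a new base type means distance $0$.

The system $\BB:=\Aw[L,\retr,\phi]$ has further constants $\retr_s$ and $\phi_s$. The axioms for $\retr_s$ say, up to distance $0$, that $\retr_s(\cdot,r)$ is idempotent and that $\retr_s(x,r)$ is either $x$ or $a_s$. It is $x$ if $d_s(x,a_s)<P(r)$, and it is $a_s$ if $d_s(x,a_s)>P(r)$. With $\retr_s$ applied entrywise to sequences $x^{X_s(0)}$, the axiom for $\phi_s$ is
\[
g(\retr_s(x,r))=_00\to g(\retr_s(\phi_s(g,r),r))=_00.
\]
All these axioms are equivalent to universal sentences.
\end{definition}

The constants $\retr_s$ and $\phi_s$ do no work in our argument. We keep them because the given proof may mention them.

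For a sequence $x^{X_s(0)}$, let $\overline{x,l}$ result from replacing all entries of index at least $l$ by $a_s$. The quantifier $\forall_rx$ ranges over the sequences with $d_s(x(i),a_s)<P(r)$ for all $i$, and $\exists_rx$ over those with $d_s(x(i),a_s)\le P(r)$ for all $i$.

\begin{definition}[cf.\ Section 3.1 of \cite{KNW}]
\label{def:pbl}
The class $\mathcal{PBL}[L]$ consists of the formulas
\[
\Theta(\ul z):\equiv\forall_{r_1}x_1\exists_{r_2}x_2\dots\forall_{r_{2m-1}}x_{2m-1}\exists_{r_{2m}}x_{2m}\,\bigl(T(\overline{x_1,l},\dots,\overline{x_{2m},l},\ul z)=_\RR0\bigr)
\]
of $\Aw[L]$, where $T$ is a closed term and $r_i,l$ are number terms in the parameters $\ul z$, which have arbitrary types. For each $x_i$ of the real sort, $|T|\le_\RR2^{-k}$ is required to obey the \emph{real extensionality rule} in the corresponding argument. That is, if $A_0\to\forall j\,(t_1(j)=_\RR t_2(j))$ is provable with $A_0$ quantifier-free, then under $A_0$ one may provably replace $t_1$ by $t_2$ there.

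Put $q_i:=P(r_i)$ and $\kappa:=\max_{i\text{ odd}}\lceil-\log_2q_i\rceil$. The \emph{$k$th approximation} $\Delta(\ul z,k)$ says: if $k>\kappa$, then $\Theta$ holds with universal radii $q_i-2^{-k}$, existential radii $q_i+2^{-k}$ and matrix $|T|\le_\RR2^{-k}$. Approximate satisfaction is $\Theta_{\mathcal A}(\ul z):\equiv\forall k\,\Delta(\ul z,k)$.
\end{definition}

One notation covers all of these formulas. Let $\|x\|_l:=\max_{i<l}d_s(x(i),a_s)$, with $\|x\|_0:=0$. For rational $\delta\ge0$ put
\[
\Theta_\delta:\equiv\forall x_1\Bigl(q_1-\|x_1\|_l\le\delta\ \lor\ \exists x_2\bigl(\|x_2\|_l-q_2\le\delta\ \land\ \cdots\ |T|\le\delta\bigr)\Bigr).
\]
Replacing a sequence $x_i$ by $\overline{x_i,l}$ does not affect the matrix, by $\QFER$. Hence the equivalences
\[
\Theta\leftrightarrow\Theta_0\qquad\text{and}\qquad\Delta(k)\leftrightarrow(k\le\kappa\lor\Theta_{2^{-k}})
\]
are provable in $\BB$, and for the same reason they are true in the type structures below. From now on we use their right-hand sides. Note that $\Delta(k')\to\Delta(k)$ for $k\le k'$.

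\begin{definition}[cf.\ Sections 3.1--3.3 of \cite{KNW}]
\label{def:axioms}
A sentence $\varphi\in\TT$ is represented by a formula $\Theta^\varphi\in\mathcal{PBL}[L]$ with $l=1$, obtained from a prenex form of $\varphi$. Here $|T|$ arises from the matrix on replacing $t\le q$, $q\le t$, $\land$, $\lor$ by $\max(t-q,0)$, $\max(q-t,0)$, $\max$, $\min$, respectively. We set
\[
\Aw[L,\TT]:=\BB+\{\Theta^\varphi_{\mathcal A}\mid\varphi\in\TT\}.
\]
The schema $\Sat$ consists of the sentences
\[
\forall\ul z,p\,\bigl(\exists r\,\forall k\,\exists_{P(r)+2^{-k}}u\,\forall n\le k\,\Delta(u,p,n,\ul z,k)\to\exists u\,\forall n\,\Theta_{\mathcal A}(u,p,n,\ul z)\bigr)
\]
for $\Theta(u,p,n,\ul z)\in\mathcal{PBL}[L]$. The sequence $u^{X_s(0)}$ occurs only through an argument $\overline{u,p}$ of $T$. If $u$ has the real sort, the real extensionality rule is required for that argument too. Finally, $F^X$ consists of the sentences
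\[
\forall g^{0(X_s(0))}\,\forall r\,\exists_ry\,\forall x\,\bigl(g(\retr_s(x,r))\le_0g(y)\bigr).
\]
\end{definition}

\subsection{Majorizable functionals}

Let $\Sw=\langle\mathcal S_\tau\rangle$ be the full set-theoretic type structure over $\NN$ and a model $\mathscr{M}$. A formula \emph{holds in $\mathscr{M}$} if it is true in $\Sw$. Real-valued function symbols return the canonical name $(\xi)_\circ$ of their value $\xi$. Its $i$th entry codes the result of rounding $\xi$ towards $0$ to a multiple of $2^{-i-1}$.

\begin{definition}[cf.\ \cite{Bez} and Section 9 of \cite{GeK}]
Let $\widehat\tau$ result from $\tau$ by replacing each new base type by $0$. The structure $\Mw=\langle\mathcal M_\tau\rangle$ has the same base domains as $\Sw$. For numbers, $b\gtrsim x$ means $b\ge x$, and for points it means $b\ge d_s(x,a_s)$. For functions $f\colon\mathcal M_\xi\to\mathcal M_\tau$ and $f^*\colon\mathcal M_{\widehat\xi}\to\mathcal M_{\widehat\tau}$, the relation $f^*\gtrsim f$ means
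\[
\forall x^*,x\,(x^*\gtrsim_\xi x\to f^*x^*\gtrsim_\tau fx)\ \land\ \forall x^*,x\,(x^*\gtrsim_{\widehat\xi}x\to f^*x^*\gtrsim_{\widehat\tau}f^*x).
\]
The domain $\mathcal M_{\tau(\xi)}$ consists of those $f$ that have such a \emph{majorant} $f^*$.
\end{definition}

The following result underlies the usual metatheorems and is also the starting point of \cite{KNW}. It rests on the work of G\"odel \cite{Goe}, Spector \cite{Spe} and Bezem \cite{Bez}. We write $\BR$ for Spector's bar recursion.

\begin{theorem}[cf.\ Section 4 of \cite{K05}, Section 9 of \cite{GeK} and Chapter 17 of \cite{K08}]
\label{thm:standard}
Let $\mathcal C$ extend $\Aw$ by types for metric spaces, new constants and universal axioms. Consider a class of structures $\Mw$ in which these axioms hold and in which each new constant is majorized by one closed term of $\Aw$, the same for the whole class.
\begin{enumerate}
\item From a proof in $\mathcal C$ of a sentence $\forall\ul x\,\exists\ul y\,A_0(\ul x,\ul y)$, with $A_0$ quantifier-free and variables of arbitrary types, one can extract closed terms $\ul t$ of $\mathcal C+\BR$ such that $\forall\ul x\,A_0(\ul x,\ul t\,\ul x)$ holds throughout the class.
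\item From a closed term $t$ of $\mathcal C+\BR$ one can construct a closed term $t^*$ of $\Aw+\BR$ such that $t^*\gtrsim t$ throughout the class.
\end{enumerate}
\end{theorem}

A bound on a real number does not bound its names, so we need the usual rounding device. For $\alpha$ of type $1$, let $c(\alpha)(i)$ be the least code of $2^{-i-3}\lfloor2^{i+3}\widehat\alpha(i+3)\rfloor$. This rational is within $2^{-i-2}$ of $\alpha$, so $\Aw$ proves $c(\alpha)=_\RR\alpha$. On the other sorts let $c$ be the identity, and let $c$ act entrywise on sequences.

For reals of absolute value at most $b\in\NN$, the $i$th entries of $c(\alpha)$ and of $(\xi)_\circ$ come from a finite list that is primitive recursive in $b$ and $i$. Let $\beta_1(b)(i)$ be a primitive recursive bound for this list, nondecreasing in both arguments. Put $\beta_\tau(b):=b$ at base types and $\beta_{X_s(0)}(b):=\lambda i.\beta_{X_s}(b)$. For $y$ of type $0$, $X_s$ or $X_s(0)$, we write
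\[
y\preceq b\quad\text{for}\quad\beta(b)\gtrsim y.
\]
Such $y$ exist for every $b$. If $b'\ge b$, then $\beta(b')$ majorizes $\beta(b)$ and every $y\preceq b$. Induction on the number of arguments therefore shows, for an \emph{arbitrary} function $Y$ of arguments $\ul v$ from $\Mw$, that
\begin{equation}
\label{eq:maj}
\text{if $g^*\gtrsim g$ and $Y\ul v\preceq g\ul v$ for all $\ul v$, then }\ \lambda\ul v^*.\beta(g^*\ul v^*)\gtrsim Y.
\end{equation}
In particular, such a $Y$ belongs to $\Mw$.

\begin{lemma}
\label{lem:base}
Theorem \ref{thm:standard} applies to $\BB$ and the structures $\Mw$ over all models $\mathscr{M}$.
\end{lemma}

\begin{proof}
Interpret the function symbols as in $\Sw$. Let $\retr_s(x,r)$ be $x$ if $d_s(x,a_s)\le P(r)$ and $a_s$ otherwise, taking canonical names in the real sort. Let $\phi_s(g,r)$ be a sequence of the form $\retr_s(x,r)$, chosen to be a zero of $g$ if possible. Since $\retr_s(\cdot,r)$ is idempotent, all the axioms hold.

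The values of $\retr_s$ and $\phi_s$ are $\preceq r+1$, so \eqref{eq:maj} gives majorants for them. For a function symbol we have $f(\ul x)\preceq\Omega_f(h(\ul x))$, where $h(\ul x)$ is the least natural number exceeding the distances of all $x_i$ from their anchors. The function $h$ is majorized by $\lambda\ul x^*.2+\max_ix_i^*$, reading $x_i^*(0)$ for $x_i^*$ in the real sort. Also $\Omega_f$ is majorized by $\lambda b.\max_{i\le b}\Omega_f(i)$. So \eqref{eq:maj} applies again.
\end{proof}

\begin{lemma}
\label{lem:round}
In $\Mw$, if $\|x_i\|_l\le b$, then $c(\overline{x_i,l})\preceq b$. Replacing $x_i$ by $c(\overline{x_i,l})$ preserves the truth value of each inequality in $\Theta_{2^{-k}}$, for all values of the other variables. The same holds for $u$ and $p$ in place of $x_i$ and $l$ in an instance of $\Sat$.
\end{lemma}

\begin{proof}
Everything is immediate except the claim about $|T|\le2^{-k}$ for a sequence $x$ of reals. In that case the real extensionality rule shows that $\BB$ proves
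\begin{equation}
\label{eq:ext}
|T(\dots,\overline{x,l},\dots)|\le2^{-k}\leftrightarrow|T(\dots,\overline{c(x),l},\dots)|\le2^{-k}.
\end{equation}
An equivalence between universal formulas has a $\forall\exists$ prenex form. So \eqref{eq:ext} is true in $\Mw$ by Theorem \ref{thm:standard}(1).
\end{proof}

A type is \emph{small} if it has the form $\tau_0(0)\dots(0)$, and \emph{admissible} if it has the form $\tau_0(\tau_k)\dots(\tau_1)$ with $\tau_1,\dots,\tau_k$ small. In both cases $\tau_0$ is a base type, and base types are included.

\begin{lemma}[cf.\ Chapter 17 of \cite{K08}]
\label{lem:transfer}
Let $\rho$ be admissible and let $z\in\mathcal S_\rho$ and $z^*\in\mathcal S_{\widehat\rho}$ satisfy $z^*\gtrsim z$. Then $z$ and $z^*$ belong to $\Mw$. For $\Theta(z,n)\in\mathcal{PBL}[L]$, the formula $\Delta(z,n,k)$ has the same truth value in $\Sw$ and $\Mw$.
\end{lemma}

\begin{proof}
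At small types the two structures coincide, since taking maxima over smaller numerical arguments produces majorants. The arguments of $z$ and $z^*$ have small types, which gives the first claim.

Relate the two structures by identity at base types, and call two functions related if they send related arguments to related values. At small types this relation is identity, so $z$ and the function symbols are related to themselves. The two interpretations of each combinator and recursor are related as well. Hence terms of $\Aw[L]$ of small type, in $z$ and variables of small type, take equal values in both structures. All quantifiers of $\Delta$ have small type, and the second claim follows.
\end{proof}

\section{A proof-theoretic treatment of saturation by truncation}

Until the last line of the proof of Theorem \ref{thm:main}, truth means truth in $\Mw$ for a model $\mathscr{M}$.

\subsection{A bound extraction theorem for truncations}
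\label{sec:extract}

\begin{definition}
A \emph{labelled formula} is built from quantifier-free formulas of $\BB$ by $\land$, $\lor$, universal quantifiers of any type, and quantifiers $\exists^by$. Here $y$ has type $0$ or $X_s(0)$, and the \emph{label} $b$ is a number term not containing $y$. Variables in labels count as occurring in the formula. In formal proofs the labels are ignored.

For $K\in\NN$, the \emph{truncation} $A^{[K]}$ is the statement obtained from $A$ by restricting every universal quantifier of type $0$ to $\{0,\dots,K\}$ and every quantifier $\exists^by$ to $y\preceq b$. A labelled sentence $V$ is \emph{tame} if $V^{[K]}$ is true for all $K$ and all models.
\end{definition}

Tame sentences are closed under conjunction, and a universal sentence that is true for all models is tame. A tame sentence need not be true, because its witnesses may depend on $K$.

\begin{proposition}
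\label{prop:extract}
Let $V$ be tame and let $A(\ul z)$ be a labelled formula with free variables $\ul z$. From a proof
\[
\BB\vdash V\to\neg A(\ul z)
\]
one can extract a closed term $\Psi$ of $\Aw+\BR$ such that, for every model and all $\ul z^*\gtrsim\ul z$, the truncation $A^{[\Psi(\ul z^*)]}(\ul z)$ is false.
\end{proposition}

\begin{proof}
Put $C:\equiv V\land A$, with bound variables renamed apart. For each subformula $\exists^by\,B$ of $C$, with free variables $\ul v$, take a fresh function variable $Y$. Define the Skolem form by
\[
(\exists^by\,B)_S:\equiv B_S[Y\ul v/y],
\]
where $(\cdot)_S$ fixes quantifier-free formulas and commutes with $\land$, $\lor$ and $\forall$. Then $C_S\to C$ by logic. Moving the quantifiers of $C_S$ to the front gives $\forall\ul j\,\forall\ul x\,C_0$, where $C_0$ is quantifier-free and $\ul j$ lists the quantified variables of type $0$. Hence
\[
\BB\vdash\forall\ul z,\ul Y\,\exists\ul j,\ul x\,\neg C_0.
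\]
Theorem \ref{thm:standard} gives witnessing terms $t_i$ for the $j_i$, with majorants $t_i^*$. For each $Y$, let $b^*$ be a closed term majorizing $\lambda\ul v.b$, where $b$ is the corresponding label. Set
\[
Y^*:=\lambda\ul v^*.\beta(b^*\ul v^*)\qquad\text{and}\qquad\Psi(\ul z^*):=\max_it_i^*(\ul z^*,\ul Y^*),
\]
the empty maximum being $0$.

Now fix a model and $\ul z^*\gtrsim\ul z$, and let $K:=\Psi(\ul z^*)$. For each subformula $\exists^by\,B$, choose $Y\ul v$ to be some $y\preceq b$, one satisfying $B^{[K]}$ whenever that is possible. Although $Y$ depends on $K$, we have $Y^*\gtrsim Y$ by \eqref{eq:maj}. By induction on subformulas, $B^{[K]}$ implies $(B_S)^{[K]}$ for every subformula $B$ of $C$ and all values of its free variables.

If $C^{[K]}$ were true, then $C_0$ would therefore hold for all $\ul j\le K$ and all $\ul x$. But it fails for $j_i:=t_i(\ul z,\ul Y)\le K$ and suitable $\ul x$. So $C^{[K]}$ is false. Since $V^{[K]}$ is true, $A^{[K]}$ is false.
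\end{proof}

We write $\HH\vdash A$ if $\BB\vdash V\to A$ for some tame sentence $V$.

\begin{corollary}
\label{cor:rule}
Every $\forall\exists$-sentence provable in $\HH$ is true for all models. Moreover, $\HH$ is closed under the rules of logic and under $\QFER$.
\end{corollary}

\begin{proof}
Suppose $\HH\vdash\forall\ul z\,\exists\ul y\,A_0$. Apply Proposition \ref{prop:extract} to $\forall\ul y\,\neg A_0$. Every $\ul z$ has a majorant, so some truncation of this formula is false at $\ul z$. Hence $\exists\ul y\,A_0$ is true.

Closure under logic holds because tame sentences have no free variables and are closed under conjunction. Suppose that $\HH$ proves the premise of an instance of $\QFER$. Both the premise and the conclusion are equivalent to universal formulas. The premise is true by the first claim. Since $=_\xi$ denotes identity in $\Mw$, the conclusion is true as well. Its universal closure is therefore tame, and so it is provable in $\HH$.
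\end{proof}

The last step uses Kreisel's familiar observation that true universal lemmas may be treated as axioms (see \cite{K08}).

\subsection{Extracting bounds from proofs that use saturation}
\label{sec:sat}

We regard $\Theta_\delta$ and $\neg\Theta_{2^{-k-1}}$ as labelled formulas in the following way. Write each inequality $\alpha\le\delta$ in the provably equivalent form
\[
\forall j\,\bigl(\widehat\alpha(j)\le_\QQ\delta+2^{1-j}\bigr),
\]
and push negations inwards. Label each $\exists x_i$ by $\lceil q_i\rceil+1$. In $\neg\Theta_{2^{-k-1}}$, label each $\exists j$ by $k+3$.

\begin{lemma}
\label{lem:approx}
The following hold for all $k,K\in\NN$ and all values of the parameters.
\begin{enumerate}
\item If $\Theta_{2^{-k}}$ is true and $2^{-k}\le\delta+2^{-K}$, then $(\Theta_\delta)^{[K]}$ is true.
\item If $\Theta_{2^{-k}}$ is false, then $(\neg\Theta_{2^{-k-1}})^{[K]}$ is true.
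\end{enumerate}
The same holds with a single inequality $\alpha\le\delta$ in place of $\Theta_\delta$.
\end{lemma}

\begin{proof}
We argue by induction on subformulas, starting from the inequalities. For (1), if $\alpha\le2^{-k}$ and $j\le K$, then
\[
\widehat\alpha(j)\le\delta+2^{-K}+2^{-j}\le\delta+2^{1-j}.
\]
For (2), if $\alpha>2^{-k}$ and $j=k+3$, then
\[
\widehat\alpha(j)>7\cdot2^{-j}>6\cdot2^{-j}=2^{-k-1}+2^{1-j}.
\]
The steps for $\land$, $\lor$ and $\forall$ are trivial. A witness for $\exists x_i$, in $\Theta_{2^{-k}}$ or in its negation, satisfies $\|x_i\|_l\le q_i+1$. By Lemma \ref{lem:round} we may replace it by a witness that is $\preceq\lceil q_i\rceil+1$. The induction hypothesis applies to that witness.
\end{proof}

\begin{proposition}
\label{prop:tame}
A proof of $A$ in $\Aw[L,\TT]+\Sat+F^X$ can be effectively transformed into a tame sentence $V$ and a proof of $V\to A$ in $\BB$.
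\end{proposition}

\begin{proof}
By Corollary \ref{cor:rule}, it suffices to derive each additional axiom in $\BB$ from a tame sentence. Then $V$ is the conjunction of these sentences and of the universal closures of the conclusions of $\QFER$ in the given proof. In particular, $V$ can be read off from that proof.

\emph{The theory.} Let $\varphi\in\TT$ and $k>\kappa$. The formula $\Theta^\varphi_{2^{-k}}$ expresses a prenex form of the approximation of $\varphi$ in which every bound and radius is moved by $2^{-k}$. It is therefore true. By Lemma \ref{lem:approx}(1) with $\delta=2^{-k}$, the axiom $\forall k\,(k\le\kappa\lor\Theta^\varphi_{2^{-k}})$ is tame.

\emph{Saturation.} Given an instance of $\Sat$, put
\begin{align*}
G(u,k)&:\equiv\ \|u\|_p-P(r)\le2^{-k}\ \land\ \forall n\le k\,\Delta(u,p,n,\ul z,k),\\
D&:\equiv\ \forall\ul z,p,r\ \exists^{r+2}u\ \forall k\,\forall v\,\bigl(\neg G(v,k+1)\lor G(u,k)\bigr).
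\end{align*}
The quantifier $\exists n$ in $\neg G(v,k+1)$ is labelled by $k+1$, and the other labels are as above. The premise of $\Sat$ gives an $r$ with $\forall k\,\exists v\,G(v,k)$. Then $D$ gives a single $u$ with $\forall k\,G(u,k)$. As $\Delta$ is monotone in its last argument, this implies $\forall n\,\Theta_{\mathcal A}(u,p,n,\ul z)$. So $D$ implies the instance of $\Sat$ in $\BB$.

To see that $D$ is tame, fix a model, $K$ and $\ul z,p,r$. Take the greatest $k_0\le K$ for which $G(\cdot,k_0)$ has a solution, and let $u$ be such a solution. Since $\|u\|_p\le P(r)+1$, Lemma \ref{lem:round} allows us to take $u\preceq r+2$. If there is no such $k_0$, take any $u\preceq r+2$ and put $k_0:=-1$. Now let $k\le K$ and $v$ be given.
\begin{itemize}
\item If $k\le k_0$, then $G(u,k)$ is true by monotonicity. So $G(u,k)^{[K]}$ is true by Lemma \ref{lem:approx}(1).
\item If $k>k_0$, then $G(v,k)$ is false. Either its first inequality fails, or for some $n\le k$ we have $k>\kappa$ and $\neg\Theta_{2^{-k}}(v,p,n,\ul z)$. In both cases $(\neg G(v,k+1))^{[K]}$ is true by Lemma \ref{lem:approx}(2).
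\end{itemize}
Thus $D^{[K]}$ is true.

\emph{The axiom $F^X$.} This case arises only if the given proof uses $F^X$, and the argument is that of \cite{K06}. Label $\exists y$ by $r+1$. If $g^*\gtrsim g$, the numbers $g(\retr_s(x,r))$ are bounded by $g^*(\beta(r+1))$. Their maximum is thus attained at some $y=\retr_s(x_0,r)\preceq r+1$. The remainder of the axiom is a true universal statement about this $y$, so the axiom is tame.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[cf.\ the last two theorems of Section 3.3 of \cite{KNW}]
\label{thm:main}
Let $\Theta(z^\rho,n^0)\in\mathcal{PBL}[L]$ with $\rho$ admissible, and suppose that
\[
\Aw[L,\TT]+\Sat+F^X\vdash\forall z^\rho\,\exists n^0\,\neg\Theta(z,n).
\]
From the proof one can extract a partial functional $\Phi\colon\mathcal S_{\widehat\rho}\rightharpoonup\NN$, total and bar-recursively computable on $\mathcal M_{\widehat\rho}$, with the following property. For every model $\mathscr{M}$ of $\TT$ and all $z\in\mathcal S_\rho$ and $z^*\in\mathcal S_{\widehat\rho}$ with $z^*\gtrsim z$,
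\[
\Sw\models\exists n\le\Phi(z^*)\,\neg\Delta(z,n,\Phi(z^*)).
\]
In particular, $\exists n\le\Phi(z^*)\,\neg\Theta_{\mathcal A}(z,n)$ holds in $\mathscr{M}$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:tame} gives a tame $V$ with $\BB\vdash V\to\neg\forall n\,\Theta_0(z,n)$. Let $\Psi$ be the term that Proposition \ref{prop:extract} provides for $\forall n\,\Theta_0(z,n)$. Let $\kappa^*$ be a closed term majorizing $\lambda z,n.\max(\kappa,0)$, and define
\[
\Phi(z^*):=\Psi(z^*)+\kappa^*(z^*,\Psi(z^*))+1.
\]
This is a closed term of $\Aw+\BR$. It therefore defines a total functional on $\mathcal M_{\widehat\rho}\subseteq\mathcal S_{\widehat\rho}$ that does not depend on the model.

Fix $\mathscr{M}$ and $z^*\gtrsim z$, and write $K:=\Psi(z^*)$ and $N:=\Phi(z^*)$. By the choice of $\Psi$, there is an $n\le K$ for which $\Theta_0(z,n)^{[K]}$ is false. Since $N\ge K$, Lemma \ref{lem:approx}(1) with $\delta=0$ shows that $\Theta_{2^{-N}}(z,n)$ is false. Since also $N>\kappa(z,n)$, the formula $\Delta(z,n,N)$ is false in $\Mw$. By Lemma \ref{lem:transfer}, it is false in $\Sw$.
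\end{proof}

\begin{remark}
The theorem remains true if the real extensionality rule of Definitions \ref{def:pbl} and \ref{def:axioms} is only assumed to be admissible in $\Aw[L,\TT]$. Indeed, we used only the truth of \eqref{eq:ext}. For the terms arising from $\TT$ this is evident, as their values depend only on the reals named. So Proposition \ref{prop:tame} holds for proofs in $\Aw[L,\TT]$, and Corollary \ref{cor:rule} then gives the truth of \eqref{eq:ext} for the remaining terms.
\end{remark}

\end{document}
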